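# Frobenius Roots of Integrals and Kaplansky's Fifth Conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kaplansky's fifth conjecture predicts that the antipode of a semisimple Hopf algebra $H$ is an involution. In characteristic $p$ it is open, and so is its weak form, which predicts that $H^*$ is unimodular. We prove the weak form whenever $p$ is odd and $-1$ is a power of $p$ modulo twice the exponent of the group of grouplike elements. This allows $p$ to divide $\dim H$. If $p$ does not divide $\dim H$, the same hypothesis gives the full conjecture, and $H$ is cosemisimple. No lower bound on $p$ in terms of $\dim H$ is needed. We do not prove either form of the conjecture in general.

## 1 Introduction and Summary

The functions on a finite group $G$ form a semisimple Hopf algebra over every field. Its normalised integral is the delta function $\delta_1$ at the neutral element. In characteristic $p$ we can compare it with the class function
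$$x\longmapsto \delta_1(x^p)\,. \tag{1.1}$$
By the theorems of Cauchy and Maschke, the two agree iff the dual Hopf algebra is semisimple as well.

Much less is known about a general semisimple Hopf algebra $H$ in characteristic $p$. Let $S$ be its antipode, and let $g\in H$ be its distinguished grouplike element, which is trivial iff $H^*$ is unimodular. There are three closely related open problems.

1. Kaplansky's fifth conjecture [Kap] predicts that $S^2=\mathrm{id}$.
2. Its *weak form* predicts that $g=1$, which implies $S^4=\mathrm{id}$. This would show that semisimplicity is preserved by cocycle twists, see [AEGN, Bic].
3. One expects $H$ to be cosemisimple whenever $p\nmid\dim H$, cf. [EG].

In characteristic zero the corresponding statements are theorems of Larson and Radford [LR1, LR2]. Sommerhäuser [Som] extended them to primes that are very large compared to $d=\dim H$. Etingof and Gelaki [EG] improved his bound to $p>d^{\varphi(d)/2}$ for $d>2$, where $\varphi$ is Euler's function. They also proved $S^2=\mathrm{id}$ in every characteristic if $H$ is both semisimple and cosemisimple. For smaller primes there are results on special classes, such as connected Hopf algebras [Mas] and those of prime dimension [NW].

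In the present paper we solve the second problem under a congruence condition on $p$, with no condition on its size. We extend the operation (1.1) to twisted traces on $H^*$, where it replaces the twisting automorphism by a $p$-th root. The integral of $H$ is such a twisted trace. If an iterated root of its twisting automorphism is the inverse automorphism, then the two twists cancel in a product, and this forces $g=1$:

**Theorem 3.4.** Let $H$ be a semisimple Hopf algebra in characteristic $p$. Suppose that $g^{q+1}=1$ and $S^{2(q+1)}=\mathrm{id}$ for some power $q$ of $p$. Then $H^*$ is unimodular and $S^4=\mathrm{id}$. For odd $p$, the hypothesis holds as soon as $g^{(q+1)/2}=1$.

We then show that the integral equals its own root if $g=1$ and $p\nmid\dim H$. This gives the other two statements in the same range:

**Theorem 4.3.** In the setting of Theorem 3.4, suppose also that $p\nmid\dim H$. Then $H$ is cosemisimple and $S^2=\mathrm{id}$.

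The hypothesis can often be read off from the dimension. For odd $p$ it holds if $\dim H=p^a d'$ and $2d'$ divides $p^j+1$ for some $j$. For instance, in characteristic $3$ the weak conjecture holds in all dimensions $2\cdot3^a\,7^b\,19^c$, and the full conjecture holds in those with $a=0$. The hypothesis also holds in arbitrary dimension if $p\equiv3\pmod 4$ and every grouplike element squares to $1$.

These results fall short of the full conjecture. For odd $p$, Proposition 3.6 reduces the weak form to the non-vanishing of one trace. This settles it without any congruence condition if the coradical is a Hopf subalgebra, or if all simple comodules have dimension at most two. Remark 3.8 describes the case that remains open.

Several ingredients are classical. The $p$-th power map on ordinary traces goes back to Brauer, and was developed for symmetric algebras by Külshammer [Kül]. Our rank congruence is an instance of the Brauer construction for summands of permutation modules [Bro]. The use of cyclic tensor powers follows McKay's proof of Cauchy's theorem [McK] and its Hopf algebraic version in characteristic zero [KSZ]. A related construction underlies Ostrik's Frobenius functor [Ost].

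## 2 Background and Reminders

This section fixes notation and provides the tools used later. Section 2.1 recalls integrals and the automorphism by which they fail to be cocommutative. Section 2.2 treats cyclically invariant tensors in characteristic $p$.

All Hopf algebras are finite-dimensional over a field $\Bbbk$ of characteristic $p>0$. We assume that $\Bbbk$ is algebraically closed. This is no restriction for Theorems 3.4 and 4.3, since their hypotheses and conclusions are unaffected by field extension.

We write $\Delta(h)=h_1\otimes h_2$, so the product of $A:=H^*$ is given by $\langle ab,h\rangle=\langle a,h_1\rangle\langle b,h_2\rangle$. The Jacobson radical of $A$ is denoted $J$, and the coradical of $H$ is $H_0=J^\perp$. The transpose $\mu^*$ of a coalgebra automorphism $\mu$ of $H$ is an algebra automorphism of $A$, so it preserves every power of $J$.

### 2.1 Integrals

Let $H$ be a semisimple Hopf algebra. We use the following results.

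**(H1)** There is a unique $\Lambda\in H$ with $\varepsilon(\Lambda)=1$ and $h\Lambda=\varepsilon(h)\Lambda=\Lambda h$ for all $h\in H$. In particular $S(\Lambda)=\Lambda$. The bilinear form $(a,b)\mapsto\langle ab,\Lambda\rangle$ on $A$ is non-degenerate. Equivalently, $a\mapsto\langle a,\Lambda_1\rangle\Lambda_2$ is a bijection $A\to H$. See [LS].

**(H2)** The distinguished grouplike element $g\in H$ is trivial iff $A$ is unimodular. By [Rad2, Thm. 3] it satisfies
$$\Lambda_2\otimes\Lambda_1=\Lambda_1\otimes S^2(\Lambda_2)\,g\,. \tag{2.1}$$

**(H3)** Every Hopf subalgebra of $H$ is semisimple, and its dimension divides $\dim H$ [NZ]. Hence the order of the group $G(H)$ of grouplike elements divides $\dim H$ and is prime to $p$.

**(H4)** If $\operatorname{tr}(S^2)\neq0$, then $H$ is cosemisimple [LR1]. If $H$ is cosemisimple, then $S^2=\mathrm{id}$ [EG, Thm. 3.1].

Equation (2.1) singles out the coalgebra automorphism
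$$\nu\colon H\longrightarrow H\,,\qquad h\longmapsto S^2(h)\,g\,. \tag{2.2}$$
The next lemma is Radford's formula for $S^4$ [Rad1] in the semisimple case. We derive it from (2.1) because the position of $g$ matters below.

**Lemma 2.1.** For all $h\in H$ and $j\geqslant0$ we have
$$\nu^{-1}(h)=g^{-1}S^2(h)\,,\qquad S^4(h)=ghg^{-1}\,,\qquad \nu^j(h)=S^{2j}(h)\,g^j\,.$$

*Proof.* Set $\psi(h):=g^{-1}S^2(h)$. Applying $S\otimes S$ to (2.1) and using $S(\Lambda)=\Lambda$ gives
$$\Lambda_1\otimes\Lambda_2=\Lambda_2\otimes\psi(\Lambda_1)\,.$$
By (2.1), the right-hand side equals $\Lambda_1\otimes\psi\nu(\Lambda_2)$. So (H1) implies $\psi\nu=\mathrm{id}$, which is the first identity. Written out, it says $g^{-1}S^4(h)g=h$, which is the second. The third follows by induction from $S^2(g)=g$. ∎

### 2.2 Cyclic Tensor Powers

Let $U$ be a finite-dimensional vector space, let $n$ be a power of $p$, and let $x\in U^{\otimes n}$ be invariant under cyclic permutation of the factors. Then the function $a\mapsto\langle a^{\otimes n},x\rangle$ on $U^*$ is additive. Indeed, the mixed terms in the expansion of $(a+b)^{\otimes n}$ fall into cyclic orbits whose sizes are divisible by $p$.

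This function is also homogeneous of degree $n$. Hence there is a unique $\operatorname{rt}_n(x)\in U$, the *Frobenius root* of $x$, such that
$$\langle a,\operatorname{rt}_n(x)\rangle^n=\langle a^{\otimes n},x\rangle\qquad\text{for all }a\in U^*. \tag{2.3}$$
If $x=\sum x_{i_1\dots i_n}\,u_{i_1}\otimes\dots\otimes u_{i_n}$ in a basis $\{u_i\}$, then
$$\operatorname{rt}_n(x)=\sum_i (x_{i\dots i})^{1/n}\,u_i\,. \tag{2.4}$$
For every linear map $f\colon U\to U'$, it follows from (2.3) that
$$\operatorname{rt}_n\big(f^{\otimes n}(x)\big)=f\big(\operatorname{rt}_n(x)\big)\,. \tag{2.5}$$

Now let $n=pm$ and $W:=U^{\otimes m}$. An endomorphism $P$ of $U^{\otimes n}=W^{\otimes p}$ that commutes with the cyclic permutations of the $n$ factors is a cyclically invariant element of $\operatorname{End}(W)^{\otimes p}$. It therefore has a root $\operatorname{rt}_p(P)\in\operatorname{End}(W)$.

**Lemma 2.2.** If such a $P$ is idempotent, then
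$$\operatorname{rank}P\equiv\operatorname{rank}\operatorname{rt}_p(P)\pmod n\,.$$

*Proof.* Let $C$ be the cyclic group of order $n$, and let $Z$ be its subgroup of order $p$. For a $\Bbbk C$-module $M$ set
$$M(Z):=M^Z\Big/\Big(\sum_{z\in Z}z\Big)M\,.$$
This defines an additive functor. It vanishes on free modules, and $M(Z)=M$ if $Z$ acts trivially.

A basis of $U$ gives a basis of $M:=U^{\otimes n}$ that is permuted by $C$. The basis vectors fixed by $Z$ are the $w^{\otimes p}$, where $w$ runs over the induced basis of $W$. Every non-trivial subgroup of $C$ contains $Z$, so all other basis vectors lie in free orbits. Thus $M=M_0\oplus M_1$, where $M_0$ is spanned by the $w^{\otimes p}$ and $M_1$ is free.

The image $N$ of $P$ is a direct summand of $M$. By the Krull–Schmidt theorem, $N\cong N_0\oplus N_1$ with $N_i$ a summand of $M_i$. The group $Z$ acts trivially on $N_0$, and $N_1$ is free because $\Bbbk C$ is local. Therefore
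$$\operatorname{rank}P\equiv\dim N_0=\dim N(Z)\pmod n\,.$$

By additivity, $N(Z)$ is the image of the idempotent induced by $P$ on $M(Z)\cong M_0$. Its matrix is the submatrix of $P$ indexed by the vectors $w^{\otimes p}$. By (2.4), this is the entrywise $p$-th power of the matrix of $\operatorname{rt}_p(P)$, so the two have the same rank. ∎

## 3 Unimodularity from Roots of Twisted Traces

In Section 3.1 we define the root of a twisted trace. In Section 3.2 we apply it to the integral and prove the first main result. Section 3.3 describes what the construction gives without a congruence condition.

### 3.1 General Case

**Definition 3.1.** Let $\mu$ be a coalgebra automorphism of $H$. An element $h\in H$ is a *$\mu$-twisted trace* if
$$h_2\otimes h_1=h_1\otimes\mu(h_2)\,. \tag{3.1}$$
It is *normalised* if $\varepsilon(h)=1$.

In terms of $A$, condition (3.1) reads
$$\langle ba,h\rangle=\langle a\,\mu^*(b),h\rangle\qquad\text{for all }a,b\in A\,. \tag{3.2}$$
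Applying $\varepsilon\otimes\mathrm{id}$ to (3.1) shows that $\mu(h)=h$. In particular, if $H$ is semisimple, then $\Lambda$ is a normalised $\nu$-twisted trace and $\nu(\Lambda)=\Lambda$.

We will use the twisted iterated coproduct
$$\Delta_n^\mu(h):=h_1\otimes\mu(h_2)\otimes\dots\otimes\mu^{n-1}(h_n)\,. \tag{3.3}$$

**Proposition 3.2.** Let $n$ be a power of $p$, and let $h$ be a normalised $\mu^n$-twisted trace with $\mu(h)=h$.

(i) The tensor $\Delta^\mu_n(h)$ is cyclically invariant.

(ii) Its root $h':=\operatorname{rt}_n(\Delta^\mu_n(h))$ is a normalised $\mu$-twisted trace.

(iii) If $J^n=0$, then $h'\in H_0$.

*Proof.* Write $\sigma:=\mu^*$, and for $a_1,\dots,a_n\in A$ set
$$T(a_1,\dots,a_n):=\big\langle a_1\otimes\dots\otimes a_n,\,\Delta^\mu_n(h)\big\rangle=\big\langle a_1\,\sigma(a_2)\cdots\sigma^{n-1}(a_n),\,h\big\rangle\,.$$
Using first (3.2) for $\mu^n$ and then $\mu(h)=h$, we obtain
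$$T(a_1,\dots,a_n)=\big\langle\sigma(a_2)\cdots\sigma^{n-1}(a_n)\,\sigma^n(a_1),\,h\big\rangle=T(a_2,\dots,a_n,a_1)\,.$$
This proves (i).

By (2.3), the element $h'$ is characterised by
$$\langle a,h'\rangle^n=\langle N(a),h\rangle\,,\qquad N(a):=a\,\sigma(a)\cdots\sigma^{n-1}(a)\,. \tag{3.4}$$
Taking $a=1$ gives $\varepsilon(h')^n=1$, so $\varepsilon(h')=1$. For $a,b\in A$, put
$$c:=a\,\sigma(ba)\cdots\sigma^{n-1}(ba)\,.$$
Then $N(ba)=bc$ and $N(a\,\sigma(b))=c\,\sigma^n(b)$. These have the same pairing with $h$, again by (3.2) for $\mu^n$. Since $n$-th roots in $\Bbbk$ are unique, we get $\langle ba,h'\rangle=\langle a\,\sigma(b),h'\rangle$. This proves (ii).

Finally, $N(J)\subset J^n$, so (iii) follows from (3.4). ∎

For the Hopf algebra of functions on a finite group, with $h=\delta_1$, $\mu=\mathrm{id}$ and $n=p$, the element $h'$ is the function (1.1).

### 3.2 Roots of the Integral

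From now on $H$ is semisimple. A normalised $\nu$-twisted trace then always exists, namely $\Lambda$. The existence of one for the inverse automorphism is equivalent to the weak conjecture:

**Lemma 3.3.** We have $g=1$ iff $H$ contains a normalised $\nu^{-1}$-twisted trace.

*Proof.* If $g=1$, then $1\in H$ is such an element.

Conversely, let $h$ be one. By (2.1) and Lemma 2.1,
$$\Lambda_2h_2\otimes\Lambda_1h_1=\Lambda_1h_1\otimes S^2(\Lambda_2)\,g\,g^{-1}S^2(h_2)=\Lambda_1h_1\otimes S^2(\Lambda_2h_2)\,.$$
Hence $\Lambda h$ is an $S^2$-twisted trace. But $\Lambda h=\Lambda$, because $h$ is normalised. Comparison with (2.1) gives
$$\Lambda_1\otimes S^2(\Lambda_2)\,g=\Lambda_1\otimes S^2(\Lambda_2)\,.$$
By (H1) there is an $a\in A$ with $\langle a,\Lambda_1\rangle\Lambda_2=1$. Applying $a\otimes\mathrm{id}$ to the last equation yields $g=1$. ∎

**Theorem 3.4.** Let $H$ be a semisimple Hopf algebra in characteristic $p$. Suppose that $g^{q+1}=1$ and $S^{2(q+1)}=\mathrm{id}$ for some power $q$ of $p$. Then $H^*$ is unimodular and $S^4=\mathrm{id}$. For odd $p$, the hypothesis holds as soon as $g^{(q+1)/2}=1$.

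*Proof.* By Lemma 2.1 we have $\nu^{q+1}=\mathrm{id}$. So $\mu:=\nu^{-1}$ satisfies $\mu^q=\nu$, and it fixes $\Lambda$. Proposition 3.2, with $h=\Lambda$ and $n=q$, produces a normalised $\nu^{-1}$-twisted trace. Hence $g=1$ by Lemma 3.3, and $S^4=\mathrm{id}$ by Lemma 2.1.

For odd $p$, the automorphism $S^{2(q+1)}$ is conjugation by $g^{(q+1)/2}$. This gives the last statement. ∎

**Corollary 3.5.** Let $p$ be odd. The hypothesis of Theorem 3.4 holds in each of the following cases:

(i) $-1$ is a power of $p$ modulo $2e$, where $e$ is the exponent of $G(H)$;

(ii) $\dim H=p^ad'$ with $p\nmid d'$, and $-1$ is a power of $p$ modulo $2d'$.

In these cases every 2-cocycle twist of $H$ is semisimple.

*Proof.* In case (i), choose a power $q$ of $p$ with $2e\mid q+1$. Then $g^{(q+1)/2}=1$. Case (ii) is a special case of (i), since $e\mid d'$ by (H3).

The dual of a 2-cocycle twist of $H$ is a Drinfeld twist of $H^*$. By [AEGN, Cor. 3.6], a Drinfeld twist of a finite-dimensional unimodular cosemisimple Hopf algebra is cosemisimple. Theorem 3.4 shows that this applies to $H^*$. ∎

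Condition (ii) holds whenever $-p$ has odd order modulo $2d'$. For example, $-3$ has orders $1$, $3$ and $9$ modulo $4$, $7$ and $19$, respectively. So it has odd order modulo $4\cdot7^b\,19^c$, which gives the dimensions mentioned in Section 1.

### 3.3 Simple Comodules

Let $D\subset H$ be a simple subcoalgebra with $\nu(D)=D$. Then $D^*\cong\operatorname{End}(V)$ for a simple comodule $V$. By the Skolem–Noether theorem, $\nu^*$ acts on $D^*$ as $b\mapsto x_D\,b\,x_D^{-1}$, where $x_D\in\mathrm{GL}(V)$ is unique up to a scalar.

**Proposition 3.6.** Let $p$ be odd.

(i) The coradical $H_0$ contains a normalised $\nu$-twisted trace.

(ii) There is a $\nu$-stable simple subcoalgebra $D$ with $\operatorname{tr}(x_D)\neq0$.

(iii) We have $g=1$ iff there is a $\nu$-stable simple subcoalgebra $D$ with $\operatorname{tr}(x_D^{-1})\neq0$.

*Proof.* By Lemma 2.1, the order of $\nu$ divides twice the order of $g$. It is thus prime to $p$ by (H3). So there is a power $n$ of $p$ with $\nu^n=\nu$ and $J^n=0$. Proposition 3.2, with $h=\Lambda$ and $\mu=\nu$, gives a normalised $\nu$-twisted trace $E\in H_0$. This proves (i).

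Next let $D$ be $\nu$-stable. Every element of $D$ is a functional $a\mapsto\operatorname{tr}(ya)$ on $D^*$, and its counit is $\operatorname{tr}(y)$. For this functional, condition (3.2) with $\mu=\nu^{\pm1}$ says that
$$yb=x_D^{\pm1}\,b\,x_D^{\mp1}\,y\qquad\text{for all }b\in D^*.$$
This holds iff $y$ is a scalar multiple of $x_D^{\pm1}$.

Now write $E=\sum_DE_D$ as a sum over all simple subcoalgebras. Compare those components of (3.1) whose first tensor factor lies in $D$. This shows that each $E_D$ is a $\nu$-twisted trace, and that $\nu(D)=D$ if $E_D\neq0$. Since $\varepsilon(E)=1$, some $E_D$ has non-zero counit, and (ii) follows.

If $\operatorname{tr}(x_D^{-1})\neq0$, then $D$ contains a normalised $\nu^{-1}$-twisted trace, so $g=1$ by Lemma 3.3. If $g=1$, we can take $D=\Bbbk1$. This proves (iii). ∎

**Corollary 3.7.** Let $p$ be odd. Then $H^*$ is unimodular in each of the following cases:

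(i) all simple $H$-comodules have dimension at most two;

(ii) $S^2$ is the identity on $H_0$, which holds in particular if $H_0$ is a Hopf subalgebra.

*Proof.* For an invertible matrix $x$ of size at most two, $\operatorname{tr}(x^{-1})$ is a non-zero multiple of $\operatorname{tr}(x)$. So (i) follows from parts (ii) and (iii) of Proposition 3.6.

For (ii), let $E\in H_0$ be a normalised $\nu$-twisted trace. Since $S^2$ is the identity on $H_0$, we have $E_2\otimes E_1=E_1\otimes E_2\,g$. Applying $S\otimes\mathrm{id}$ and multiplying gives
$$g=S(E_2)E_1=S(E_2)S^2(E_1)=S\big(S(E_1)E_2\big)=1\,.$$
If $H_0$ is a Hopf subalgebra, then it is cosemisimple, and it is semisimple by (H3). Hence $S^2$ is the identity on it by (H4). ∎

**Remark 3.8.** For odd $p$, a counterexample to the weak conjecture would have $\operatorname{tr}(x_D^{-1})=0$ for every $\nu$-stable simple subcoalgebra $D$, but $\operatorname{tr}(x_D)\neq0$ for at least one. The identity $\operatorname{tr}(x^q)=\operatorname{tr}(x)^q$ excludes this when $x_D^{\,q}$ is proportional to $x_D^{-1}$. This is why a congruence condition appears in Theorem 3.4. We do not know how to exclude it in general, not even when $g$ has order two and $p\equiv1\pmod4$.

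## 4 Proof of Cosemisimplicity

In this section we pass from the weak conjecture to the full one when $p$ does not divide $d:=\dim H$. In Section 4.1 we show that the integral is its own root. In Section 4.2 we deduce that $H^*$ has no radical.

### 4.1 The Integral is its Own Root

Suppose that $p$ is odd and $g=1$. Then $\nu=S^2$ is a Hopf algebra automorphism with $\nu^2=\mathrm{id}$. Hence each $\Delta_n^\nu\colon H\to H^{\otimes n}$ is an algebra map, and $\nu^n=\nu$ for every power $n$ of $p$. Proposition 3.2 provides a normalised element
$$E:=\operatorname{rt}_p\big(\Delta_p^\nu(\Lambda)\big)\,.$$

**Lemma 4.1.** If $p$ is odd, $g=1$ and $p\nmid d$, then $E=\Lambda$.

*Proof.* Let $k\geqslant1$, and put $n=p^k$ and $m=p^{k-1}$. Since $m$ is odd, $\nu^{jm}=\nu^j$ for all $j$. Therefore
$$\Delta^\nu_n=(\Delta^\nu_m)^{\otimes p}\circ\Delta^\nu_p\,. \tag{4.1}$$

Let $P$ be left multiplication by $\Delta_n^\nu(\Lambda)$ on $H^{\otimes n}$. It is idempotent because $\Delta_n^\nu$ is an algebra map. It commutes with cyclic permutations by Proposition 3.2(i). By (4.1) and (2.5), its root $\operatorname{rt}_p(P)$ is left multiplication by $\Delta^\nu_m(E)$ on $H^{\otimes m}$.

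For any $r\geqslant1$, view $H^{\otimes r}$ as a left $H$-module via $\Delta_r^\nu$. It is the tensor product of the regular module with a module of dimension $d^{r-1}$, so it is free of rank $d^{r-1}$. An element $h\in H$ thus acts on it with rank $d^{r-1}\dim(hH)$. Since $\Lambda H=\Bbbk\Lambda$, Lemma 2.2 gives
$$d^{\,n-1}\equiv d^{\,m-1}\dim(EH)\pmod{p^k}\,.$$

We have $n-m=\varphi(p^k)$ and $p\nmid d$. So Euler's theorem yields $\dim(EH)\equiv1\pmod{p^k}$. This holds for every $k$, and $E$ does not depend on $k$. Hence $EH=\Bbbk E$.

Finally, $\Lambda=E\Lambda$ lies in $EH$, so it is a multiple of $E$. Both elements have counit $1$, hence they are equal. ∎

### 4.2 The Radical Vanishes

**Proposition 4.2.** If $g=1$ and $p\nmid d$, then $H$ is cosemisimple.

*Proof.* First let $p=2$. Then $(S^2-\mathrm{id})^2=S^4-\mathrm{id}=0$ by Lemma 2.1. So $\operatorname{tr}(S^2)=d\neq0$ in $\Bbbk$, and (H4) applies.

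Now let $p$ be odd, and put $\sigma:=\nu^*$. By Lemma 4.1 and (3.4),
$$\langle a,\Lambda\rangle^p=\big\langle a\,\sigma(a)\cdots\sigma^{p-1}(a),\,\Lambda\big\rangle\qquad\text{for all }a\in A\,.$$
If $a\in J^i$, the product on the right lies in $J^{pi}$. Hence $\Lambda$ vanishes on $J^i$ as soon as it vanishes on $J^{pi}$. Since $J$ is nilpotent, $\Lambda$ vanishes on $J$.

It follows that $\langle ab,\Lambda\rangle=0$ for all $a\in J$ and $b\in A$. The non-degeneracy in (H1) forces $J=0$. ∎

**Theorem 4.3.** In the setting of Theorem 3.4, suppose also that $p\nmid\dim H$. Then $H$ is cosemisimple and $S^2=\mathrm{id}$.

*Proof.* Theorem 3.4 gives $g=1$. Then $H$ is cosemisimple by Proposition 4.2, and $S^2=\mathrm{id}$ by (H4). ∎

The same argument proves Kaplansky's fifth conjecture in all cases of Corollaries 3.5 and 3.7 in which $p\nmid\dim H$. In particular, it holds for every semisimple Hopf algebra of dimension $d$ in odd characteristic $p$ such that $2d$ divides $p^j+1$ for some $j$.
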